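\documentclass[11pt,a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=black]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{algo}{Algorithm}
\newtheorem{defn}{Definition}

\newcommand{\PR}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OP}{O_{\mathbb{P}}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\CM}{\mathrm{CM}_n(\boldsymbol{d})}
\newcommand{\UM}{\mathrm{UM}_n(\boldsymbol{d})}
\usepackage{mathrsfs}

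\title{The global lower mass-bound for heavy-tailed critical configuration models by path counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhamidi, Dhara, van der Hofstad and Sen proved that the largest components of a critical configuration model with heavy-tailed degrees satisfy the global lower mass-bound. We give a short, self-contained proof of their theorem under the same assumptions. The main step is to cut a path into pieces according to the dyadic scales of the degrees along it. Each piece has both ends at vertices of comparatively high degree, and a first-moment count shows that all such pieces are short. No branching process, height estimate or scaling limit is needed. The argument covers all components at once, and applies directly to critical percolation.
\end{abstract}

\section{Introduction}
Let $\sC$ be a finite connected graph with graph distance $\mathrm{dist}$, and let $a>0$. Give each edge length $a$ and each vertex mass $1/|\sC|$. The lightest ball of radius $\delta$ in the resulting space $(\sC,a)$ has mass
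\[
\fm(\delta)=\frac{1}{|\sC|}\min_{v\in\sC}\big|\{u\in\sC: a\,\mathrm{dist}(u,v)\le\delta\}\big|.
\]

\begin{defn}[Global lower mass-bound \cite{ALW}]\label{def:glm}
A sequence of random spaces $(\sC_n,a_n)$ satisfies the \emph{global lower mass-bound} if, for every $\delta>0$, the corresponding variables $\fm_n(\delta)^{-1}$ form a tight sequence.
\end{defn}

Athreya, L\"ohr and Winter \cite{ALW} identified this property as the one that upgrades Gromov-weak convergence to Gromov--Hausdorff--Prokhorov (GHP) convergence. Bhamidi, Dhara, van der Hofstad and Sen \cite{BDHS22} established it for the critical components of the configuration model when the degrees have infinite third moment. Together with \cite{BDHS20}, this gave them the GHP scaling limit of critical percolation clusters and the limit law of their diameters.

The purpose of this paper is to give an elementary proof of the theorem of \cite{BDHS22}. The only probabilistic tools it needs are Markov's inequality and Doob's $L^2$ inequality. We first set up the model and the results, and then compare the two proofs in Section~\ref{sec:discussion}.

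\subsection{The configuration model}
Let $\boldsymbol d=(d_1,\dots,d_n)$ be non-negative integers, depending on $n$, with $d_1\ge\dots\ge d_n$ and with even sum $\ell_n$. Attach $d_v$ half-edges to each vertex $v\in[n]=\{1,\dots,n\}$ and take a uniform perfect matching of the $\ell_n$ half-edges. The multigraph whose edges are the matched pairs is the configuration model $\CM$ \cite{Bol}. Conditioned on being simple, it has the law of $\UM$, the uniform simple graph with degrees $\boldsymbol d$.

Throughout, a \emph{path} has distinct vertices, and its length is its number of edges. When we count paths, we distinguish between the two directions and between parallel edges. For $A\subset[n]$ we write $d(A)=\sum_{v\in A}d_v$.

\subsection{Main results}
Fix $\tau\in(3,4)$ and put
\[
\alpha=\frac1{\tau-1},\qquad \rho=\frac{\tau-2}{\tau-1},\qquad \eta=\frac{\tau-3}{\tau-1}.
\]
We will often use that $\rho=\alpha+\eta=1-\alpha$, that $2\alpha+\eta=1$, and that $0<\eta<1/3$. The letter $C$ stands for constants that depend only on the sequence of degree sequences and may vary between occurrences. We write $X_n=\OP(1)$ if $\lim_{x\to\infty}\limsup_n\PR(X_n>x)=0$. For finite non-negative variables, this is tightness. The following hypotheses are those of \cite{BDHS22}.

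\begin{assumption}[Degrees]\label{ass:1}
As $n\to\infty$:
\begin{enumerate}[(i)]
\item $n^{-\alpha}d_j\to\theta_j$ for each $j$, where $\sum_j\theta_j^3<\infty$ and $\sum_j\theta_j^2=\infty$.
\item The degree of a uniform vertex converges in distribution, together with its first two moments, to a variable $D$ with $\E[D^2]<\infty$. Also, $\lim_{K\to\infty}\limsup_n n^{-3\alpha}\sum_{v>K}d_v^3=0$.
\item $\PR(D=1)>0$.
\end{enumerate}
\end{assumption}

\begin{assumption}[Tail of the size-biased degree]\label{ass:2}
Let $D_n^*$ be the degree of the vertex carrying a uniform half-edge. There are $c_0>0$ and $c_1>1$ such that, for all $n$ and all $1\le u<d_1$,
\[
\PR(u<D_n^*\le c_1u)\ge c_0u^{-(\tau-2)}.
\]
\end{assumption}

The model is in the critical window if, for some $\lambda\in\mathbb R$,
\begin{equation}\label{eq:crit}
\nu_n:=\frac1{\ell_n}\sum_{v\in[n]}d_v(d_v-1)=1+\lambda n^{-\eta}+o(n^{-\eta}).
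\end{equation}
Let $\sC(v)$ be the component of $v$, let $\sC_{(i)}$ be the $i$-th largest component (empty if there is none), and set
\[
\cN_v(\delta)=\{u:\mathrm{dist}(u,v)\le\delta n^\eta\},\qquad
\fm_i^n(\delta)=\inf_{v\in\sC_{(i)}}n^{-\rho}|\cN_v(\delta)|.
\]

\begin{theorem}[Global lower mass-bound for $\CM$]\label{thm:main}
Under Assumptions~\ref{ass:1} and~\ref{ass:2} and \eqref{eq:crit}, for every $i\ge1$ and $\delta>0$, both
\[
\big(\fm_i^n(\delta)^{-1}\big)_{n\ge1}\qquad\text{and}\qquad
\Big(\max_{v\in[n]}\frac{|\sC(v)|}{|\cN_v(\delta)|}\Big)_{n\ge1}
\]
are tight. In particular, $(\sC_{(i)},n^{-\eta})_{n\ge1}$ satisfies the global lower mass-bound.
\end{theorem}

The first assertion is \cite[Theorem 1.1]{BDHS22}. The second uses the normalization of Definition~\ref{def:glm} and is uniform over all components.

Janson \cite[Theorem 1.1]{Jan09} showed that $\liminf_n\PR(\CM\text{ is simple})>0$ whenever $\ell_n\to\infty$ and $\sum_vd_v^2=O(\ell_n)$. Conditioning on simplicity therefore preserves tightness, and we obtain, as in \cite{BDHS22}:

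\begin{theorem}[Uniform simple graphs]\label{thm:simple}
Theorem~\ref{thm:main} also holds for $\UM$.
\end{theorem}

In percolation with parameter $p$, each edge is open with probability $p$, independently of the others. Components and distances then refer to the graph of open edges. Our proof also gives \cite[Theorem 1.3]{BDHS22}, with no need to study the percolated degree sequence.

\begin{theorem}[Critical percolation]\label{thm:perc}
Suppose that Assumptions~\ref{ass:1}(i), \ref{ass:1}(ii) and~\ref{ass:2} hold with $\E[D]>0$, that $\nu_n\to\nu>1$, and that $p=\nu_n^{-1}+\lambda n^{-\eta}+o(n^{-\eta})$. Then the conclusions of Theorem~\ref{thm:main} hold for percolation with parameter $p$ on $\CM$ and on $\UM$.
\end{theorem}

\subsection{Discussion}\label{sec:discussion}
\paragraph*{Earlier proofs.}
Call the vertices $1,\dots,K$ \emph{hubs}, where $K$ is a large constant. The plan is to show that small balls around hubs are heavy, and that no long path avoids the hubs. This plan is due to Bhamidi, van der Hofstad and Sen \cite{BHS}, who treated rank-one random graphs. It is followed in \cite{BDHS22}, and we follow it too. The difference lies in how the two steps are proved.

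In \cite{BDHS22}, the first step rests on the scaling limit of the exploration process from \cite{DHLS}. The second step occupies most of that proof. An exponential tail bound for the number of edges in a component allows a coupling with $n$-dependent branching processes. Their heights are estimated by the random walk method of Addario-Berry \cite{AB}, using Esseen's concentration inequality and upcrossing counts. The estimates are summed with the help of a lemma on the degree sequence, and the low-degree vertices are treated separately.

We know of no other proof for deterministic degree sequences. For i.i.d.\ degrees, Conchon-Kerjan and Goldschmidt \cite{CG} prove GHP convergence through the height process. Blanc-Renaudie \cite{BR2,BR3} uses stick-breaking to obtain limits of trees and of connected multigraphs with prescribed degrees.

\paragraph*{Proof ideas.}
The expected number of paths of length $l$ is about $n\nu_n^l$. Deleting the hubs lowers $\nu_n$ only by order $n^{-\eta}$. Because of the prefactor $n$, a direct count then misses the correct length scale $n^\eta$ by a factor $\log n$.

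We remove the prefactor by restricting \emph{both} ends of the path. Let $H_k$ be the set of vertices of degree greater than $2^{-k}n^\alpha$, and count only paths that have both ends in $H_{k+1}$ and avoid $H_k$ in between. After summing over lengths up to order $n^\eta$, the prefactor is $O(16^k)$, which does not depend on $n$. Meanwhile, avoiding $H_k$ lowers $\nu_n$ by at least a constant times $2^{k(\tau-3)}n^{-\eta}$. So the lengths of these special paths decay geometrically in $k$. Finally, \emph{every} path splits into such pieces, with at most two for each $k$. This replaces the whole branching process analysis.

For the first step, we explore the graph by sampling half-edges with replacement. The number of active half-edges is then bounded below by a walk with i.i.d.\ steps, minus an error of small mean.

\paragraph*{Origin of the ingredients.}
Lemma~\ref{lem:count} is the standard path count; see Janson \cite[Lemma 5.1]{Jan10}. In \cite{BDHS22}, path counting is used only for the low-degree vertices, where a logarithmic loss is affordable. Counting paths subject to constraints on their vertices is a familiar way to bound distances from below, as in \cite{DMM}. Summing distances over a sequence of scales is the usual route to compactness of continuum trees \cite{Ald,BR1}. The observation that a wide breadth-first search is shallow is used in \cite{AB} and in \cite[Section 3]{BDHS22}. What we have not found elsewhere is the decomposition of a path in Section~\ref{sec:chain}, which makes the first moment sufficient.

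\paragraph*{Organization of this paper.}
Section~\ref{sec:main} derives Theorem~\ref{thm:main} from three propositions. The first is proved in Section~\ref{sec:mass} and the other two in Section~\ref{sec:paths}. Section~\ref{sec:perc} treats percolation.

\section{Proof of the main theorem}\label{sec:main}
The hypotheses of Theorem~\ref{thm:main} are in force in Sections~\ref{sec:main}--\ref{sec:paths}. We use Assumption~\ref{ass:1} only through its immediate consequences
\begin{equation}\label{eq:basic}
n^{-\alpha}d_j\to\theta_j>0,\qquad \theta_j\downarrow0,\qquad \ell_n=\Theta(n),\qquad \sum_{v\in[n]}d_v^3\le Cn^{3\alpha}.
\end{equation}
The first two propositions are the counterparts of \cite[Propositions 2.1 and 2.2]{BDHS22}.

\begin{proposition}[Balls around hubs are heavy]\label{prop:mass}
For every fixed $j\ge1$ and $\delta>0$, we have $n^\rho/|\cN_j(\delta)|=\OP(1)$.
\end{proposition}

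\begin{proposition}[Long paths meet hubs]\label{prop:paths}
Let $\Lambda_K$ be the greatest length of a path with no vertex in $[K]$. For every $\delta>0$,
\[
\lim_{K\to\infty}\limsup_{n\to\infty}\PR(\Lambda_K\ge\delta n^\eta)=0.
\]
\end{proposition}

We also need the order of the component sizes. This is known from \cite[Theorem 1]{DHLS}, but our estimates give it in a few lines, so we include a proof.

\begin{proposition}[Component sizes]\label{prop:size}
We have $|\sC_{(1)}|/n^\rho=\OP(1)$, and $n^\rho/|\sC_{(i)}|=\OP(1)$ for every fixed $i\ge1$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\delta,\eps>0$. By Proposition~\ref{prop:paths}, there is a $K$ such that the event $F=\{\Lambda_K<\delta n^\eta/4\}$ has probability at least $1-\eps$ for all large $n$. Put $M=\min_{j\le K}|\cN_j(\delta/2)|$. We claim that on $F$, for large $n$,
\begin{equation}\label{eq:dichotomy}
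|\cN_v(\delta)|\ge\min\{M,|\sC(v)|\}\qquad\text{for all }v\in[n].
\end{equation}
Indeed, if $\cN_v(\delta/2)$ contains some $j\in[K]$, then $\cN_v(\delta)\supset\cN_j(\delta/2)$. If it does not, then no vertex is at distance exactly $\lfloor\delta n^\eta/2\rfloor$ from $v$, since a geodesic to such a vertex would avoid $[K]$ and have length at least $\delta n^\eta/4$. In that case $\cN_v(\delta)=\sC(v)$.

Since $M\le|\sC_{(1)}|$, it follows from \eqref{eq:dichotomy} that on $F$,
\[
\fm_i^n(\delta)^{-1}\le\max\Big\{\frac{n^\rho}{M},\frac{n^\rho}{|\sC_{(i)}|}\Big\}
\qquad\text{and}\qquad
\max_{v\in[n]}\frac{|\sC(v)|}{|\cN_v(\delta)|}\le\frac{|\sC_{(1)}|}{M}.
\]
Both right-hand sides are $\OP(1)$ by Propositions~\ref{prop:mass} and~\ref{prop:size}. As $\eps$ was arbitrary, the theorem follows.
\end{proof}

\section{Mass near a hub}\label{sec:mass}
\begin{proof}[Proof of Proposition~\ref{prop:mass}]
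Fix $0<\eps<\min\{1,\delta\theta_j/8\}$ and put $t=\lceil2\eps n^\rho\rceil$. Let $h_1,\dots,h_t$ be independent uniform half-edges. Let $V_s$ be the vertex carrying $h_s$, and set $V_0=j$.

\begin{algo}[Breadth-first search with replacement]\label{algo}
At the start, no half-edge is paired and only $j$ is \emph{discovered}, with depth $0$. A half-edge is \emph{active} if it is unpaired and its vertex is discovered. Its depth is that of its vertex. For $s=1,\dots,t$, as long as there is an active half-edge, perform the following step.
\begin{enumerate}[(S1)]
\item Choose an active half-edge $e$ of least depth, breaking ties by a fixed rule.
\item If $h_s$ is already paired or equals $e$, do nothing. Otherwise pair $e$ with $h_s$. If in addition $V_s$ is undiscovered, declare it discovered, with depth one more than that of $e$.
\end{enumerate}
At the end, match the remaining half-edges uniformly.
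\end{algo}

Whenever $e$ gets paired, its partner is uniform among the other unpaired half-edges. Hence the algorithm produces $\CM$. The depth of a vertex is an upper bound on its distance from $j$.

\smallskip\noindent\emph{The search stays wide.}
Call $s\ge1$ a \emph{repeat} if $V_s\in\{V_0,\dots,V_{s-1}\}$. If $s$ is not a repeat, then $V_s$ is undiscovered and none of its half-edges is paired before step $s$. So this step discovers $V_s$ and changes the number of active half-edges by $d_{V_s}-2$. A repeat lowers that number by at most $2$. Thus after step $s$ there are at least $d_j+W_s-R$ active half-edges, where
\begin{equation}\label{eq:WR}
W_s=\sum_{u=1}^s(d_{V_u}-2),\qquad R=\sum_{u=1}^t d_{V_u}\ind{u\text{ is a repeat}}.
\end{equation}
The steps of $W$ are i.i.d. Their mean is $\nu_n-1=O(n^{-\eta})$, and their second moment is at most $\sigma_n:=\ell_n^{-1}\sum_vd_v^3\le Cn^{3\alpha-1}$. Doob's $L^2$ inequality gives
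\[
\E\Big[\max_{s\le t}|W_s|\Big]\le t|\nu_n-1|+2\sqrt{t\sigma_n}\le C\sqrt\eps\,n^\alpha
\]
for large $n$. For $1\le w<u$ we have $\E[d_{V_u}\ind{V_u=V_w}]=\sigma_n/\ell_n$, and $\E[d_{V_u}\ind{V_u=j}]=d_j^2/\ell_n$. Hence
\[
\E[R]\le\frac{t^2\sigma_n+td_j^2}{\ell_n}\le C\eps n^\alpha.
\]
By Markov's inequality, the event $G=\{\max_{s\le t}|W_s|+R\le d_j/2\}$ satisfies
\begin{equation}\label{eq:G}
\limsup_{n\to\infty}\PR(G^c)\le C\sqrt\eps/\theta_j.
\end{equation}
On $G$, all $t$ steps are performed, and there are always at least $d_j/2$ active half-edges. There are at most $R\le d_j/2=o(n^\rho)$ repeats. So for large $n$, at least $t-R\ge\eps n^\rho$ vertices are discovered.

\smallskip\noindent\emph{A wide search is shallow.}
Let \emph{round} $r$ consist of the steps in which $e$ has depth $r$. The rounds occur in increasing order, and round $r$ discovers only vertices of depth $r+1$. So when round $r$ begins, every active half-edge has depth $r$. The round ends only when all of these are paired, and a step pairs at most two of them. On $G$, each completed round therefore takes at least $d_j/4$ steps. Consequently, for large $n$, every discovered vertex has depth at most
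\[
\frac{4t}{d_j}+1=\Big(\frac{8\eps}{\theta_j}+o(1)\Big)n^\eta\le\delta n^\eta.
\]
Thus $|\cN_j(\delta)|\ge\eps n^\rho$ on $G$. Letting $\eps\downarrow0$ in \eqref{eq:G} completes the proof.
\end{proof}

\section{Paths that avoid the hubs}\label{sec:paths}
\subsection{Counting paths}
For $x\in(0,\infty]$, let
\[
\nu_n(x)=\frac1{\ell_n}\sum_{v:\,d_v\le x}d_v(d_v-1).
\]

\begin{lemma}\label{lem:count}
Let $A\subset[n]$ and $1\le l\le\sqrt{\ell_n/2}$. The expected number of paths of length $l$ with both endpoints in $A$ and all interior vertices of degree at most $x$ is at most
\[
\frac{2\,d(A)^2}{\ell_n}\,\nu_n(x)^{l-1}.
\]
\end{lemma}

\begin{proof}
A path is specified by one half-edge at each endpoint and an ordered pair of distinct half-edges at each interior vertex. So there are at most $d(A)^2(\ell_n\nu_n(x))^{l-1}$ candidates. Each is present with probability $\prod_{s=1}^l(\ell_n-2s+1)^{-1}$. Since $\sum_{s=1}^l(2s-1)=l^2$, this probability is at most $\ell_n^{-l}(1-l^2/\ell_n)^{-1}\le2\ell_n^{-l}$.
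\end{proof}

As $\eta<1/2$, the lemma applies to all lengths $l=O(n^\eta)$ once $n$ is large.

Assumption~\ref{ass:2} enters only through the following bound. If $1\le x<d_1$ and $u=\lfloor x\rfloor$, then
\begin{equation}\label{eq:gap}
\nu_n-\nu_n(x)=\E\big[(D_n^*-1)\ind{D_n^*>u}\big]\ge u\,\PR(D_n^*>u)\ge c_0u^{-(\tau-3)}\ge c_0x^{-(\tau-3)}.
\end{equation}

\subsection{Proof of Proposition~\ref{prop:paths}}\label{sec:chain}
We may assume that $\delta\le1$. Put $q=2^{(\tau-3)/2}>1$, and for $k\ge0$ define
\[
x_k=2^{-k}n^\alpha,\qquad H_k=\{v:d_v>x_k\},\qquad r_k=q^{-k}n^\eta.
\]
Let $m=m(n)$ be the least $k$ with $x_k<1$. The sets $H_k$ increase with $k$, and $H_m$ contains every non-isolated vertex. The third-moment bound in \eqref{eq:basic} gives
\begin{equation}\label{eq:Hk}
|H_k|\le x_k^{-3}\sum_vd_v^3\le C8^k,\qquad d(H_k)\le x_k^{-2}\sum_vd_v^3\le C4^kn^\alpha.
\end{equation}
A \emph{$k$-link} is a path with both endpoints in $H_{k+1}$ and no interior vertex in $H_k$. Let $B_k$ be the event that some $k$-link has length in $(r_k,2n^\eta]$. Fix an integer $\kappa$ so large that
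\begin{equation}\label{eq:kappa}
2^{-\kappa}<\theta_1,\qquad c_0q^{2\kappa}\ge2(|\lambda|+1),\qquad 2\sum_{k\ge\kappa}q^{-k}<\delta.
\end{equation}

\smallskip\noindent\emph{Links are short.}
Let $n$ be large and $\kappa\le k<m$. Then $1\le x_k<d_1$ and $x_k^{-(\tau-3)}=q^{2k}n^{-\eta}$. By \eqref{eq:crit}, \eqref{eq:gap} and \eqref{eq:kappa},
\[
\nu_n(x_k)\le1+\big(|\lambda|+1-c_0q^{2k}\big)n^{-\eta}\le\exp\big(-\tfrac12c_0q^{2k}n^{-\eta}\big).
\]
Also, $2^k\le n^\alpha$ implies $r_k\ge n^{\eta/2}\ge2$. So every $l>r_k$ satisfies $l-1\ge r_k/2$, and hence $\nu_n(x_k)^{l-1}\le\e^{-c_0q^k/4}$. Apply Lemma~\ref{lem:count} with $A=H_{k+1}$ and $x=x_k$, and sum over the at most $2n^\eta$ possible lengths. By \eqref{eq:Hk} and $\eta+2\alpha=1$,
\begin{equation}\label{eq:Bk}
\PR(B_k)\le2n^\eta\cdot\frac{2\,(C4^{k+1}n^\alpha)^2}{\ell_n}\cdot\e^{-c_0q^k/4}\le C\,16^k\e^{-c_0q^k/4}.
\end{equation}

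\smallskip\noindent\emph{Every path is made of links.}
Suppose that none of $B_\kappa,\dots,B_{m-1}$ occurs. Let $P$ be a path of length $L\in[1,2n^\eta]$ that avoids $H_\kappa$. Let $L_k$ be the length of the part of $P$ between its first and last visits to $H_k$, with $L_k=0$ if $P$ avoids $H_k$. Then $L_\kappa=0$ and $L_m=L$. We claim that
\begin{equation}\label{eq:chain}
L_{k+1}\le L_k+2r_k\qquad\text{for }\kappa\le k<m.
\end{equation}
If $P$ visits $H_k$, then $L_{k+1}-L_k$ is the total length of two pieces of $P$. One runs from the first visit to $H_{k+1}$ to the first visit to $H_k$. The other runs from the last visit to $H_k$ to the last visit to $H_{k+1}$. Each is a $k$-link or a single vertex, so each has length at most $r_k$. If $P$ avoids $H_k$, then either $L_{k+1}=0$ or the part of $P$ that defines $L_{k+1}$ is itself a $k$-link. This proves \eqref{eq:chain}. Summing over $k$ and using \eqref{eq:kappa}, we get
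\[
L\le2\sum_{k\ge\kappa}r_k<\delta n^\eta.
\]
Thus no path of length $\lceil\delta n^\eta\rceil$ avoids $H_\kappa$, and so neither does any longer path.

The degrees are non-increasing, so \eqref{eq:Hk} shows that $H_\kappa\subset[K]$ whenever $K\ge C8^\kappa$. For such $K$, \eqref{eq:Bk} yields
\[
\limsup_{n\to\infty}\PR(\Lambda_K\ge\delta n^\eta)\le C\sum_{k\ge\kappa}16^k\e^{-c_0q^k/4}.
\]
The series converges and $C$ does not depend on $\kappa$. Letting $\kappa\to\infty$ completes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:size}}
Fix $\eps>0$. By Proposition~\ref{prop:paths}, there is a $K$ such that $F=\{\Lambda_K<n^\eta\}$ has probability at least $1-\eps$ for all large $n$. Deleting $[K]$ cuts any path into at most $K+1$ pieces. So on $F$, every path has length at most $Tn^\eta$, where $T=3(K+1)$.

Let $X(A)$ be the number of paths with length in $[1,Tn^\eta]$ and both endpoints in $A$. By \eqref{eq:crit}, the powers $\nu_n^l$ are bounded uniformly in $n$ and $l\le Tn^\eta$. Lemma~\ref{lem:count} with $x=\infty$ therefore gives a constant $C_T$ such that, for large $n$ and all $A\subset[n]$,
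\begin{equation}\label{eq:X}
\E[X(A)]\le C_T\,n^{\eta-1}d(A)^2=C_T\big(n^{-\alpha}d(A)\big)^2.
\end{equation}

First take $A=[n]$. On $F$ we have $|\sC_{(1)}|(|\sC_{(1)}|-1)\le X([n])$, and $\E[X([n])]=O(n^{2\rho})$ by \eqref{eq:X}. Since $\eps$ is arbitrary, Markov's inequality gives $|\sC_{(1)}|/n^\rho=\OP(1)$.

Next take $A=\{J+1,\dots,J+i\}$, where $J$ is so large that $C_Ti^2\theta_J^2<\eps$. By \eqref{eq:X}, the event $F\cap\{X(A)=0\}$ has probability at least $1-2\eps$ for large $n$. On this event, the $i$ vertices of $A$ lie in different components, so $|\sC_{(i)}|\ge\min_{j\in A}|\cN_j(1)|$. Proposition~\ref{prop:mass} now gives $n^\rho/|\sC_{(i)}|=\OP(1)$. \qed

\medskip
This completes the proof of Theorem~\ref{thm:main}.

\section{Critical percolation: Proof of Theorem~\ref{thm:perc}}\label{sec:perc}
Here $d_v$, $\nu_n(x)$ and $H_k$ still refer to the degrees before percolation, while paths, balls and components use only open edges. The bounds \eqref{eq:basic} and \eqref{eq:gap} remain valid. In place of \eqref{eq:crit} we have
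\[
p\nu_n=1+\lambda\nu n^{-\eta}+o(n^{-\eta}),\qquad p\to1/\nu.
\]

\paragraph*{Paths.}
A given path of length $l$ is open with probability $p^l\le p^{l-1}$. So Lemma~\ref{lem:count} holds with $p\nu_n(x)$ in place of $\nu_n(x)$. By \eqref{eq:gap}, for large $n$,
\[
p\nu_n(x)\le p\nu_n-\frac{c_0}{2\nu}\,x^{-(\tau-3)}\qquad\text{for }1\le x<d_1.
\]
The proofs in Section~\ref{sec:paths} therefore apply word for word, with $\nu_n$, $\nu_n(x)$, $\lambda$, $c_0$ replaced by $p\nu_n$, $p\nu_n(x)$, $\lambda\nu$, $c_0/(2\nu)$.

\paragraph*{Mass near a hub.}
Take $0<\eps<\min\{1,\delta\theta_j/(8\nu)\}$ and $t=\lceil2\eps n^\rho/p\rceil$. Let $\xi_1,\dots,\xi_t$ be i.i.d.\ Bernoulli$(p)$ variables, independent of the $h_s$. In Algorithm~\ref{algo}, an edge created at step $s$ is open if and only if $\xi_s=1$, and only then may the step discover $V_s$. The edges added at the end are percolated independently.

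A step $s$ that is not a repeat now changes the number of active half-edges by
\[
Z_s=\xi_s(d_{V_s}-1)-1.
\]
A repeat changes it by at least $-2\ge Z_s-d_{V_s}$. So the lower bound $d_j+W_s-R$ holds with $W_s=Z_1+\dots+Z_s$ and with $R$ as in \eqref{eq:WR}. The $Z_s$ are i.i.d.\ with mean $p\nu_n-1=O(n^{-\eta})$, and $|Z_s|\le d_{V_s}$. Hence \eqref{eq:G} follows as before.

On $G$, at least $\sum_{s\le t}\xi_s-d_j/2$ vertices are discovered. By Chebyshev's inequality, this number exceeds $\eps n^\rho$ with probability tending to one. The argument with rounds is unchanged, and bounds all depths by $4t/d_j+1\le\delta n^\eta$. This proves Proposition~\ref{prop:mass} for percolation.

\medskip
All three propositions thus hold, and the argument of Section~\ref{sec:main} proves the theorem for $\CM$. The statement for $\UM$ follows by conditioning the unpercolated graph to be simple, as for Theorem~\ref{thm:simple}. \qed

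\end{document}
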